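\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{convention}[theorem]{Convention}
\newtheorem*{conditionS}{Condition (S)}

\numberwithin{equation}{theorem}

\DeclareMathOperator{\NE}{NE}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
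\newcommand{\bZ}{\mathbb{Z}}

\setenumerate{label=(\arabic*),font=\normalfont}

\title{Extremal rays and smoothness of contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kanemitsu classified the Fano $n$-folds of Picard number $\rho>n-6$ whose successive elementary contractions are smooth with rational homogeneous fibers.
We remove the assumption on the fibers and enlarge the range.
If all contractions of a Fano $n$-fold $X$ are smooth, $\rho\geq 2$ and $\rho>n/4$, then $X$ is a product, a rational homogeneous manifold, or the projectivised Ottaviani bundle.
The statement fails for $\rho=n/5$.
We also show, in every dimension, that homogeneity of the fiber is automatic for an elementary contraction of a non-product if it is a fiber bundle with reductive structure group.
\end{abstract}

\maketitle

\section*{Introduction}

All contractions of a rational homogeneous manifold are smooth morphisms.
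It is natural to ask how far this property alone determines a Fano manifold $X$.
We therefore consider the following condition:

\begin{conditionS}
In every sequence $X\to X_1\to\cdots\to X_m$ of elementary contractions, all the morphisms are smooth.
\end{conditionS}

Kanemitsu \cite{Kan19} studied the stronger Condition $(*)$, which requires in addition that all fibers of all these morphisms be rational homogeneous.
He showed that the projectivisation $X_0$ of the Ottaviani bundle on $\bQ^5$ satisfies $(*)$ and is not homogeneous.
It is a Fano $7$-fold with two $\bP^2$-bundle structures over $\bQ^5$.
His main theorem says that a Fano $n$-fold with Condition $(*)$ and $\rho_X>n-6$ is rational homogeneous or isomorphic to $(\bP^1)^{n-7}\times X_0$.

Call a manifold \emph{indecomposable} if it is not a product of two manifolds of positive dimension.
Condition (S) passes to factors, and it is vacuous in Picard number one.
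Our main result concerns the remaining factors:

\begin{theorem}\label{thm:main}
Let $X$ be an indecomposable Fano $n$-fold with Condition \textup{(S)} and $\rho_X\geq2$.
If $\rho_X>n/4$, then $X$ is either
\begin{enumerate}
\item a rational homogeneous manifold or
\item the $7$-fold $X_0$.
\end{enumerate}
\end{theorem}

In Kanemitsu's range this gives a complete classification with no hypothesis on the fibers:

\begin{corollary}\label{cor:n-6}
A Fano $n$-fold with Condition \textup{(S)} and $\rho_X>n-6$ is either a product of rational homogeneous manifolds and Fano manifolds of Picard number one, or $(\bP^1)^{n-7}\times X_0$.
\end{corollary}

One would like to drop the inequality from Theorem~\ref{thm:main} altogether.
This is impossible:

\begin{theorem}\label{thm:example}
For all integers $2\leq k<m$ there is an indecomposable Fano manifold $X_{k,m}$ of Picard number two with Condition \textup{(S)}, one of whose elementary contractions has non-homogeneous fibers.
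The manifold $X_{2,3}$ has dimension $10$.
\end{theorem}

Both elementary contractions of $X_{k,m}$ are fiber bundles.
The next theorem needs no numerical assumption.
It shows that such examples require a non-reductive structure group:

\begin{theorem}\label{thm:reductive}
Let $X$ be an indecomposable Fano manifold with Condition \textup{(S)} and $\rho_X\geq2$.
Suppose that all fibers of some elementary contraction are isomorphic to a manifold $F$ with $\Aut(F)$ reductive.
Then $F$ is rational homogeneous.
\end{theorem}

By Matsushima's theorem, the hypothesis on $\Aut(F)$ holds if $F$ is K\"ahler--Einstein.
Theorems~\ref{thm:main} and \ref{thm:example} leave a gap which we have not been able to close:

\begin{problem}
Does Theorem~\ref{thm:main} hold for $\rho_X>n/5$?
\end{problem}

Our argument uses the classification of Fano threefolds.
For $n=8$ and $\rho_X=2$ one would have to exclude, among other cases, ramified covers of a product of two Fano fourfolds which are smooth over both factors.

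\medskip
These questions come from the conjecture of Campana and Peternell \cite{CP91}.
Occhetta, Sol\'a Conde, Watanabe and Wi\'sniewski \cite{OSWW17} characterized complete flag manifolds by smooth $\bP^1$-fibrations (see also \cite{MOSW15,OSW16}).
Manifolds with two projective bundle structures were classified under a uniformity assumption in \cite{ORS22}.
In recent preprints, Rampazzo and Zhang \cite{RZ26} classify the so-called roofs, and Jiang and Li \cite{JL26} prove that convex rationally connected manifolds are homogeneous, which implies the Campana--Peternell conjecture.
All of these results assume that the fibers are projective spaces or that suitable rational curves are free.
Under Condition (S) the fibers are a priori arbitrary Fano manifolds.

We do not use the theorems of the two preprints, but we share several tools with them.
Towers of fibers, intersection with $c_{n-1}(X)$ and minimal lifts of rational curves are used for projective bundles in \cite[\S2]{RZ26}.
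The trace formula, chains and changes of sections appear in \cite{JL26}.

\medskip
The paper is organized as follows.
Sect.~\ref{sec:pre} collects identities between Chern classes of smooth fibrations.
In Sect.~\ref{sec:char} we construct $X_{k,m}$ and treat fiber bundles with reductive structure group by means of the moment map.
In Sect.~\ref{sec:cont} we describe the contractions of a manifold with Condition (S) and deduce Theorem~\ref{thm:reductive}.
Sect.~\ref{sec:two} proves Theorem~\ref{thm:main} for $\rho_X=2$; the main point there is to rule out Fano threefolds with $b_3\neq0$ as fibers.
Sect.~\ref{sec:three} completes the proof.

\begin{convention}
We work over $\bC$, and cohomology has complex coefficients.
We write $P_M(t)$ and $e(M)$ for the Poincar\'e polynomial and the Euler number of a projective manifold $M$.
We say that $M$ is \emph{of Tate type} if $h^{r,s}(M)=0$ for $r\neq s$.
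For a smooth morphism $f$, the relative tangent bundle and canonical class are $T_f$ and $K_f$.
We denote by $\bP(U)$ the space of lines in $U$, and by $F(i,j;k)$ the manifold of flags $V_i\subset V_j\subset\bC^k$.
Pull-backs of classes are often omitted.
\end{convention}

\section{Preliminaries: Chern classes of smooth fibrations}\label{sec:pre}

Let $f\colon X\to Y$ be a smooth morphism of projective manifolds with connected fibers, and assume that $Y$ is simply connected.
Let $F$ be a fiber, $a=\dim F$ and $n=\dim X$.
By Deligne's theorem \cite{Del68}, the restriction $H^*(X)\to H^*(F)$ is surjective.
Classes of pure Hodge type which restrict to a basis of $H^*(F)$ form a basis of $H^*(X)$ over $H^*(Y)$, and they remain a basis after any base change.
In particular $P_X=P_YP_F$.
The variation of Hodge structure is constant, so the bundles $R^sf_*\Omega_f^r$ are trivial.

\begin{lemma}\label{lem:trace}\hfill
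\begin{enumerate}
\item If $(\epsilon_k)$ and $(\epsilon_k^\vee)$ are homogeneous $H^*(Y)$-bases of $H^*(X)$, dual for the pairing $f_*(\gamma\gamma')$, then $c_a(T_f)=\sum\pm \epsilon_k\epsilon_k^\vee$, with the sign $+$ in even degrees.
Thus, if $F$ has no odd cohomology and $\gamma\in H^2(X)$, then $f_*(\gamma\, c_a(T_f))$ is the trace of multiplication by $\gamma$.
\item $f_*\big(c_1(T_f)\,c_a(T_f)\big)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The diagonal of $X\times_YX$ has class $\sum\pm \epsilon_k\otimes \epsilon_k^\vee$ and normal bundle $T_f$ (cf.\ \cite[Lemma~1.2]{JL26}).

(2) Let $x_1,\dots,x_a$ be the Chern roots of $T_f$.
Differentiate
\[
\sum_r(-t)^r\ch(\Omega_f^r)\td(T_f)=\prod_j\frac{(1-te^{-x_j})x_j}{1-e^{-x_j}}
\]
at $t=1$.
The right-hand side gives
\[
-\sum_j\frac{x_j}{e^{x_j}-1}\prod_{k\neq j}x_k=-c_{a-1}+\frac a2c_a-\frac1{12}c_1c_a+\cdots .
\]
By the Grothendieck--Riemann--Roch theorem, the direct image of the left-hand side vanishes in positive degrees.
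\end{proof}

For a projective $m$-fold $M$ put $w(M)=c_1(M)c_{m-1}(M)$.
If $e(M)\neq0$, put $\sigma(M)=w(M)/e(M)$.

\begin{lemma}\label{lem:w}
We have
\[
-K_f\cdot c_{n-1}(X)=e(Y)\,w(F),\qquad -K_Y\cdot c_{n-1}(X)=e(F)\,w(Y).
\]
In particular $\sigma(X)=\sigma(Y)+\sigma(F)$ if $e(X)\ne0$.
\end{lemma}

\begin{proof}
Use $c_{n-1}(X)=c_{n-a}(Y)c_{a-1}(T_f)+c_{n-a-1}(Y)c_a(T_f)$ and Lemma~\ref{lem:trace}~(2).
\end{proof}

\begin{remark}\label{rem:LW}
For an $m$-fold of Tate type, the formula of Libgober and Wood \cite{LW90} reads
\[
\sigma(M)=\frac{6}{e(M)}\sum_r b_{2r}(M)\Big(r-\frac m2\Big)^2-\frac m2 .
\]
If $M$ has the Betti numbers of $\bP^m$, then $\sigma(M)=m(m+1)/2$.
If $b_2=1$ and $b_4=2$, then $\sigma(M)=8$ for $m=4$ and $\sigma(M)=11$ for $m=5$.
\end{remark}

\section{A characterization of rational homogeneous fibrations}\label{sec:char}

\subsection{Families of odd symplectic Grassmannians}

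\begin{definition}
Let $V$ be a symplectic vector space of dimension $2m$, and let $IG(k,V)$ be the Grassmannian of isotropic $k$-dimensional subspaces.
For $2\leq k<m$ set
\[
X_{k,m}=\{(L,E)\in\bP(V)\times IG(k,V)\mid L\subset E^\perp\}.
\]
\end{definition}

The fibers of $X_{k,m}\to\bP(V)$ are the odd symplectic Grassmannians of Mihai \cite{Mih07}, which are known to be non-homogeneous.

\begin{proof}[Proof of Theorem~\ref{thm:example}]
The manifold $X=X_{k,m}$ is a $\bP^{2m-k-1}$-bundle over $IG(k,V)$.
Hence $\rho_X=2$, and $\dim X_{2,3}=3+7$.
The projection $p\colon X\to\bP(V)$ is a smooth fiber bundle, because $Sp(V)$ is transitive on $\bP(V)$.
Its fibers are connected, since $X$ is connected and $\bP(V)$ is simply connected.

Let $H_1$ and $H_2$ be the ample generators on $\bP(V)$ and $IG(k,V)$.
The index of $IG(k,V)$ is $2m-k+1$, and $X$ is the zero locus of a section of $L^*\otimes E^*$.
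So $-K_X=(2m-k)(H_1+H_2)$, and $X$ is a Fano manifold with Condition (S).
It is not a product, because $K_p$ has degree $k\neq0$ on a line in a fiber over $IG(k,V)$.

Finally, the submanifold $\{L\subset E\}$ of $X$ is smooth over $\bP(V)$ and has normal bundle $\Hom(L,E^\perp/E)$.
Fix isotropic subspaces $L\subset E_{k-1}\subset E_{k+1}$ and let $E$ move between $E_{k-1}$ and $E_{k+1}$.
On this line the self-dual bundle $E^\perp/E$ has the subbundle $E_{k+1}/E\simeq\cO(1)$, and hence a quotient $\cO(-1)$.
So the tangent bundle of the $p$-fiber is not nef.
\end{proof}

\subsection{Fiber bundles with reductive structure group}

\begin{proposition}\label{prop:reductive}
Let $X$ be a Fano manifold of Picard number two with smooth elementary contractions $\pi\colon X\to Y$ and $p\colon X\to Z$.
Assume that $K_\pi$ is not numerically trivial on the $p$-fibers, and that $\pi$ is the $F$-bundle associated with a principal bundle under a connected reductive group $G$.
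Then $G$ acts transitively on $F$.
\end{proposition}

\begin{proof}
The base $Y$ is Fano by \cite[Corollary~2.9]{KMM92}, so $b_2(F)=1$ by Sect.~\ref{sec:pre}.
Embed $F$ equivariantly in $\bP(U)$, where $U=H^0(F,-mK_F)^*$ and $m\gg0$.

\emph{Step 1: rational curves in the $p$-fibers.}
Let $C\colon\bP^1\to X$ be a nonconstant map into a $p$-fiber.
By Grothendieck's theorem \cite{Gro57}, the pull-back of the principal bundle by $\pi\circ C$ is induced by a one-parameter subgroup $\lambda$ of $G$.
Let $U=\bigoplus U_k$ be the weight decomposition, with largest weight $k_0$.
For a suitable sign of $\lambda$ we have
\[
X\times_Y\bP^1\subset\bP\Big(\bigoplus U_k\otimes\cO(k)\Big).
\]
The set $S=F\cap\bP(U_{k_0})$ consists of the $\lambda$-limits of the points of $F$ with nonzero $U_{k_0}$-component.
So it is nonempty and irreducible, and it is a component of the fixed locus.

A line subbundle of $\bigoplus U_k\otimes\cO(k)$ has degree at most $k_0$, with equality only for constant lines in $U_{k_0}$.
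Hence the sections of least degree are exactly the constant sections given by the points of $S$.
The pull-back of an ample class on $Z$ is nef and $\pi$-ample, and it vanishes on $C$.
Therefore $C$ is one of these constant sections, and all of them lie in $p$-fibers.
Moreover $r=\operatorname{codim}_FS$ is positive, since $K_\pi\cdot C\neq0$.

Let $O\subset F$ be a $G$-orbit and $X_O\subset X$ the associated subbundle.
We have just seen that a rational curve in a $p$-fiber is contained in $X_O$ as soon as it meets $X_O$.
The $p$-fibers are rationally chain connected, so $X_O$ is a union of $p$-fibers.
As $p$ is smooth, the normal bundle of $X_O$ is trivial along each of them.

Now fix $C$ and $\lambda$.
The last remark, applied to the constant sections, shows that $\lambda$ acts trivially on $T_xF/\mathfrak g\cdot x$ for every $x\in S$.
Let $\mathfrak u^-\subset\mathfrak g$ be the sum of the negative weight spaces of $\lambda$.
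The weights of $\lambda$ on $T_xF$ are at most zero, so
\begin{equation}\label{eq:normal}
T_xF=T_xS\oplus\mathfrak u^-\cdot x\qquad(x\in S).
\end{equation}
Thus $G\cdot S$ is open.
It is also closed, because $S$ is stable under the parabolic subgroup defined by $\lambda$.
Hence $F=K\cdot S$, where $K$ is a maximal compact subgroup containing $\lambda(S^1)$.

\emph{Step 2: the moment map.}
Choose a maximal torus of $K$ containing $\lambda(S^1)$, and positive roots for which $\lambda$ is dominant.
Fix a $K$-invariant Hermitian form on $U$.
For $x\in F$ represented by a unit vector $\hat x$, put $\mu(x)(\xi)=\langle\xi\hat x,\hat x\rangle$ for $\xi\in\mathfrak g$.
Let $\Pi$ be the intersection of $\mu(F)$ with the dominant chamber.
It is a continuous image of $F$, hence connected.

Let $x\in S$.
Moving $x$ by the centralizer of $\lambda$ in $K$, we may assume that $\nu=\mu(x)$ vanishes on all root spaces and is dominant for this centralizer.
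Normalize the root vectors by $e_{-\beta}=e_\beta^*$ and $[e_\beta,e_{-\beta}]=\beta^\vee$.
If $\beta$ and $\beta'$ are roots which are positive on $\lambda$, then $e_{\beta'}\hat x=0$, and so
\[
\langle e_{-\beta}\hat x,e_{-\beta'}\hat x\rangle=\nu([e_{\beta'},e_{-\beta}])=\delta_{\beta\beta'}\langle\nu,\beta^\vee\rangle .
\]
Hence $\nu\in\Pi$, and by \eqref{eq:normal} the set
\[
\Phi(\nu)=\{\beta\mid\langle\beta,\lambda\rangle>0,\ \langle\nu,\beta^\vee\rangle>0\}
\]
has exactly $r$ elements.
Every point of $\Pi$ arises in this way, since $F=K\cdot S$.
The condition $\beta\in\Phi(\nu)$ is open in $\nu$.
It follows that $\Phi(\nu)$ is a nonempty set independent of $\nu\in\Pi$.

\emph{Step 3: conclusion.}
Let $\Lambda$ be the set of simple roots which are positive on $\lambda$.
Let $M$ be the set of simple roots $\alpha$ with $\langle\nu,\alpha^\vee\rangle>0$ for some $\nu\in\Pi$.
Since $\Phi(\nu)\neq\emptyset$, some component of the Dynkin diagram meets both sets.
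Take a shortest path from $\Lambda$ to $M$, with end $\alpha\in M$, and let $\beta$ be the sum of its nodes.
Then $\beta$ is a root which is positive on $\lambda$, and on $\Pi$ the function $\langle\nu,\beta^\vee\rangle$ is a positive multiple of $\langle\nu,\alpha^\vee\rangle$.
By Step~2, $\langle\nu,\alpha^\vee\rangle>0$ for \emph{all} $\nu\in\Pi$.

Let $K_\alpha\subset K$ be the stabilizer of the fundamental weight of $\alpha$.
It contains the stabilizer of every $\nu\in\Pi$.
Hence $k\cdot x\mapsto kK_\alpha$, for $\mu(x)\in\Pi$, is a well-defined continuous map $F\to K/K_\alpha$.
On a closed $G$-orbit $O$ it restricts to a projection of flag manifolds.
So the generator of $H^2(K/K_\alpha)$ pulls back to a nonzero class on $F$, which is a multiple of an ample class.
Therefore $\dim F\leq\dim_\bC K/K_\alpha\leq\dim O$, and $F=O$.
\end{proof}

\section{Contractions of Fano manifolds with Condition (S)}\label{sec:cont}

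The image of a Fano manifold under a smooth morphism is Fano \cite[Corollary~2.9]{KMM92}, hence simply connected.
So Condition (S) means that every contraction of $X$ is smooth, and Sect.~\ref{sec:pre} applies to all of them.

\begin{lemma}[{cf.\ \cite[Lemma~2.2]{RZ26}, \cite[Lemma~2.3]{JL26}}]\label{lem:chain}
Let $f_i\colon X\to X_i$ be finitely many smooth contractions of a Fano manifold.
Assume that no nonzero effective divisor is numerically trivial on the fibers of all the $f_i$.
Then the following hold:
\begin{enumerate}
\item Any two points of $X$ are joined by a chain of fibers of the $f_i$.
\item A class of positive degree which is a pull-back from every $X_i$ is zero.
\item If the fibers of all the $f_i$ are of Tate type, then so is $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite[IV.4.16]{Kol96}, there is a proper morphism from a dense open subset of $X$ whose fibers are the classes of chain equivalence.
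If its target had positive dimension, the closure of the preimage of a divisor would contradict the assumption.
This proves (1).

Start with a point $T_0\in X$.
Given $T_k\to X$, choose $i$, put $T_{k+1}=T_k\times_{X_i}X$, and map it to $X$ by the second projection.
By (1), one of these countably many towers $T$ surjects onto $X$, so $H^*(X)$ injects into $H^*(T)$.
A class as in (2) has the same pull-back to $T$ from every stage, including $T_0$.
This gives (2).
Under the hypothesis of (3), $T$ is of Tate type by Sect.~\ref{sec:pre}.
\end{proof}

\begin{proposition}[{cf.\ \cite[Proposition~4]{MOSW15}, \cite[Proposition~3.1]{Kan19}}]\label{prop:cone}
Let $X$ be a Fano manifold with Condition \textup{(S)}.
\begin{enumerate}
\item If $X\to W$ is the contraction of a face $\Psi$ and $G$ is a fiber, then $N_1(G)$ is the span of $\Psi$ and $\NE(G)=\Psi$.
Both $W$ and $G$ are Fano manifolds with Condition \textup{(S)}.
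\item $\NE(X)$ is simplicial.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By Sect.~\ref{sec:pre}, $H^2(G)=H^2(X)/H^2(W)$, which identifies $N_1(G)$.
Every extremal ray of $\Psi$ is spanned by curves covering $G$, so $\NE(G)=\Psi$.
The contractions of $G$ and of $W$ are thus induced by contractions of $X$, and they are smooth.

(2) Let $I$ be a set of extremal rays, $\Psi$ the smallest face containing them, and $G$ as in (1).
Every effective divisor on $G$ is nef, since the rays of $\Psi$ are spanned by covering curves.
By minimality of $\Psi$, no nonzero effective divisor vanishes on $I$.
Lemma~\ref{lem:chain}~(2), in degree two, now shows that $I$ spans $N_1(G)$.

Suppose that there is a linear relation among the extremal rays.
Choose one with minimal support and write it as $\sum_IC_i=\sum_JC_j$, with $I\cap J=\emptyset$ and with generators $C_i$, $C_j$ of the rays.
Each $C_j$ lies in the smallest face containing $I$, hence in the span of $I$.
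By minimality $J$ has one element, which contradicts extremality.
\end{proof}

\begin{notation}
Let $R_i$ be the extremal rays of $X$.
For a set $I$ of indices, $f_I\colon X\to X_I$ denotes the contraction of the corresponding face and $G_I$ a fiber.
We write $T_I$ and $K_I$ for $T_{f_I}$ and $K_{f_I}$.
\end{notation}

If $I\cap J=\emptyset$, then $f_I$ is finite on the $f_J$-fibers.
So $T_J\to f_I^*T_{X_I}$ is generically injective.
Its target is trivial on $G_I$.
Taking the top exterior power on a general $G_I$, we see that $K_J\cdot R_i\geq0$ for all $i\notin J$.

\begin{lemma}\label{lem:split}
Let $I$ and $J$ be complementary sets of indices.
If $K_J\cdot R_i=0$ for all $i\in I$, then $X\simeq X_I\times X_J$.
\end{lemma}

\begin{proof}
Write $\pi\colon X\to Y$ for $f_I$ and $p\colon X\to Z$ for $f_J$.
Let $y$ lie in a suitable dense open set $Y^0\subset Y$.
On $\pi^{-1}(y)$ the map $T_p\to T_yY\otimes\cO$ is generically injective and $\det T_p$ is trivial.
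Its top exterior power is therefore constant, and $T_p$ maps isomorphically onto a fixed subspace of $T_yY$.
These subspaces form a distribution on $Y^0$, and the $p$-fibers are immersed integral manifolds of full rank.
So two $p$-fibers whose images meet in $Y^0$ have the same image.

Take a $p$-fiber $F'$ meeting $\pi^{-1}(Y^0)$, and put $W=\pi^{-1}(\pi(F'))$.
The irreducible set $W$ contains the $p$-fiber through its general point, hence through each of its points.
By Lemma~\ref{lem:chain}~(1), $W=X$.
Thus $X\to Y\times Z$ is finite and surjective, and it is \'etale over $Y^0\times Z$.
Its ramification divisor is then a union of $\pi$-fibers.
But every $\pi$-fiber is generically \'etale over $Z$.
So the map is \'etale, and hence an isomorphism.
\end{proof}

Call two indices $i\neq j$ \emph{linked} if $K_j\cdot R_i>0$.
By Lemma~\ref{lem:split}, this holds if and only if $G_{ij}$ is indecomposable.
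So the relation is symmetric and defines a graph.

\begin{corollary}\label{cor:graph}
$X$ is indecomposable if and only if its graph is connected.
\end{corollary}

\begin{proof}
The graph of a product is disconnected.
Conversely, suppose that there is no link between complementary nonempty sets $I$ and $J$.
For each $i\in I$, Lemma~\ref{lem:split} splits $G_{J\cup\{i\}}$ as $G_J\times G_i$, so $K_J\cdot R_i=0$.
Now apply Lemma~\ref{lem:split} to $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reductive}]
Let $f_i$ be the given contraction.
It is locally trivial by the Fischer--Grauert theorem.
Its structure group reduces to $\Aut^0(F)$, because $X_i$ is simply connected.
Choose $j$ linked to $i$ and apply Proposition~\ref{prop:reductive} to $G_{ij}$.
\end{proof}

\section{The case $\rho_X=2$}\label{sec:two}

\begin{notation}\label{not:two}
Let $X$ be an indecomposable Fano $n$-fold of Picard number two with smooth elementary contractions $\pi\colon X\to Y$ and $p\colon X\to Z$.
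Let $F$ and $F'$ be their fibers, of dimensions $a\leq b$, and put $c=n-a-b\geq0$.
Thus $\dim Y=b+c$ and $\dim Z=a+c$.
We regard $A=H^*(Y)$ and $B=H^*(Z)$ as subrings of $R=H^*(X)$, with subscripts for the degree, and let $u\in A_2$ and $v\in B_2$ be the ample generators.
Write
\[
-K_X=\theta(-K_Z)+\theta'(-K_Y).
\]
Let $\iota$ and $\iota'$ be the Fano indices of $F$ and $F'$.
By Lemma~\ref{lem:split}, $K_p|_F$ and $K_\pi|_{F'}$ are $\alpha$ and $\beta$ times the ample generators, for positive integers $\alpha$ and $\beta$.
Restricting to the fibers, we get
\begin{equation}\label{eq:theta}
\theta=\frac{\iota}{\iota+\alpha},\qquad\theta'=\frac{\iota'}{\iota'+\beta}.
\end{equation}
We also have
\begin{equation}\label{eq:relcan}
\theta'K_\pi+\theta K_p=(\theta+\theta'-1)K_X .
\end{equation}
Computing $-K_X\cdot c_{n-1}(X)$ in two ways by Lemma~\ref{lem:w} gives
\begin{equation}\label{eq:key}
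e(Y)w(F)+e(F)w(Y)=\theta\,e(F')w(Z)+\theta'e(F)w(Y).
\end{equation}
If $e(X)\neq0$, this reads
\begin{equation}\label{eq:sigma}
\theta\,\sigma(Z)+\theta'\sigma(Y)=\sigma(X).
\end{equation}
\end{notation}

\begin{theorem}\label{thm:two}
Assume that $n\leq7$ or $\dim Z\leq3$.
Then $\theta+\theta'>1$, and $X$ is one of the following:
\begin{enumerate}
\item a complete flag manifold of type $A_2$, $B_2$ or $G_2$;
\item $F(1,2;m+1)$ or $F(1,m;m+1)$ with $m=3$ or $4$;
\item $X_0$, in which case $\theta=\theta'=3/5$.
\end{enumerate}
\end{theorem}

We prove this theorem after four lemmas.

\subsection{Projective spaces as fibers}

\begin{lemma}\label{lem:bound}
If $F\simeq\bP^a$, then $b\leq ac$.
\end{lemma}

\begin{proof}
We have $R=A[t]/(g)$ with $t\mapsto v$, where $g$ is monic of degree $a+1$.
The coefficient of $t^a$ is minus the trace of $v$.
Both $u$ and $v$ occur in $K_\pi$ with nonzero coefficients, so by Lemma~\ref{lem:trace} this trace is a nonzero multiple of $u$.
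Since $v^{a+c+1}=0$, the polynomial $g$ divides $t^{a+c+1}$.
The universal ring with such a factorization is the cohomology of the Grassmannian of $(a+1)$-dimensional subspaces of $\bC^{a+c+1}$.
Hence $u^{(a+1)c+1}=0$, that is, $b+c\leq(a+1)c$.
\end{proof}

\begin{lemma}\label{lem:index}
Suppose that all fibers of $\pi$ and $p$ are projective spaces and $\theta+\theta'>1$.
Then the anticanonical degree of every rational curve on $Z$ is divisible by $a+1+\alpha$.
The same holds on $Y$ with $b+1+\beta$.
\end{lemma}

\begin{proof}
Let $\ell\subset F$ and $\ell'\subset F'$ be lines.
Rational curves on $Y$ and $Z$ lift to $X$.
So it suffices to show that the class of any map $C\colon\bP^1\to X$ lies in $\bZ\ell+\bZ\ell'$.
We use induction on $-K_X\cdot C$, and we may assume that neither $\pi$ nor $p$ contracts $C$.
By \eqref{eq:relcan} we have, say, $-K_\pi\cdot C>0$.
Now $C$ is a section of the pull-back of $\pi$ by $\pi\circ C$, which is the projectivisation of a sum of line bundles.
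A minimal section $C'$ has $-K_\pi\cdot C'\leq0$.
Hence $C\equiv C'+k\ell$ with an integer $k>0$, and the induction applies to $C'$.
\end{proof}

\subsection{Threefolds as fibers}

We use the following facts on a Fano threefold of Picard number one and anticanonical degree $D$ \cite[\S12.2]{IP99}.
It has $w=24$, $e=4-b_3$ and $b_3\neq2$.
If the index is at least three, then $b_3=0$.
If the index is two, then $D\leq40$.
If the index is one, then $b_3=4$ exactly for $D=18$, and $b_3>4$ exactly for $D=2,4,\dots,16$.

\begin{lemma}\label{lem:c0}
If $a=3$, then $c>0$.
\end{lemma}

\begin{proof}
Suppose that $c=0$.

\emph{Step 1: Riemann--Roch.}
Put $h=-K_\pi$, $s=(1-\theta')(-K_Y)$, $D=(-K_F)^3$ and $c_k=c_k(T_\pi)$.
The class $h+s$ comes from the threefold $Z$.
So $(h+s)^4=0$, and
\begin{equation}\label{eq:push}
\pi_*h^{3+k}=(-1)^k\binom{k+3}{3}Ds^k .
\end{equation}
Write $c_2=xh^2+yhs+z$, where $x=24/D$, $y$ is a number and $z\in A_4$.
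Since $R\pi_*\cO_X=\cO_Y$, we have $\pi_*\td(T_\pi)=1$.
As $\pi_*(hc_3)=0$, the first equation this gives is
\begin{equation}\label{eq:td4}
\pi_*(-h^4+4h^2c_2+3c_2^2)=0 .
\end{equation}
By \eqref{eq:push} we obtain
\begin{equation}\label{eq:y}
y=\frac{6x^2+8x-2}{3x+2},\qquad \pi_*(h^2c_2)=-\frac{6x^2+2}{3x+2}\,Ds .
\end{equation}

We claim that $\iota\neq2$.
Otherwise, over a smooth curve in $Y$, Tsen's theorem gives a line bundle which restricts to $\frac12K_F$ on the fibers.
It has no cohomology on any fiber.
So $\pi_*\big(e^{-h/2}\td(T_\pi)\big)$ vanishes in $A_2$, which means
\[
\pi_*(7h^4-28h^2c_2+24c_2^2)=0 .
\]
With \eqref{eq:td4} this gives $\pi_*h^4=4\pi_*(h^2c_2)$.
Then $x=1/2$ by \eqref{eq:y}, so $D=48$, which is impossible.
Consequently, if $b_3(F)\neq0$, then $\iota=1$.

The map $X\to Y\times Z$ is finite and surjective.
Hence $R=(A\otimes B)\oplus R'$ as $A\otimes B$-modules, where $R'$ is the kernel of the push-forward.
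The module $R'$ is free over $A$ and over $B$.
Its Poincar\'e polynomial is $P_Y(P_F-P_Z)=(b_3(F)-b_3(Z))t^3P_Y$.
So $R'=A\otimes V$ with $V=R'_3$.

\emph{Step 2: the case $V=0$.}
By Lemma~\ref{lem:trace}~(1), $c_3$ lies in $B_6$.
So $(h+s)c_3=0$, and Lemma~\ref{lem:trace}~(2) gives $e(F)s=0$.
Thus $e(F)=0$ and $c_3=0$.
By Step~1, $D=18$, so $x=4/3$ and $y=29/9$.
The next two terms of $\pi_*\td(T_\pi)=1$ are
\[
\pi_*(3hc_2^2-h^3c_2)=0,\qquad\pi_*(2h^6-12h^4c_2+11h^2c_2^2+10c_2^3)=0 .
\]
By \eqref{eq:push}, the first equation is
\[
(6x-1)z=(10x-4y-30x^2+24xy-3y^2)s^2,
\]
so $z=\frac{515}{189}s^2$.
After division by $D$, the second has the form $qs^3+q'zs=0$, where $q\in\bZ[x,y]\subset\bZ[\frac13]$ and
\[
q'=48+11(2y-8x)+10(6xy-12x^2)=46 .
\]
We have $s^3\neq0$, because $b\geq3$.
So $46\cdot515/189\in\bZ[\frac13]$.
This is false, since $7$ divides $189$ and not $46\cdot515$.

\emph{Step 3: the case $V\neq0$.}
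We have $vV\subset R'_5=uV$, and $v$ is injective on $V$ since $R'$ is $B$-free.
So $vV=uV$ and $u^4V=v^4V=0$.
Hence $b=3$, and the roles of $\pi$ and $p$ are symmetric.
Comparing Poincar\'e polynomials of $R'$ gives $P_Y=P_Z$, and so $P_F=P_{F'}$.
By Step~1, $\iota=\iota'=1$, so $\theta,\theta'\leq1/2$.
Equation \eqref{eq:key} becomes
\[
e(Y)=(\theta+\theta'-1)\,e(F).
\]

Suppose that $b_3(Y)\neq0$.
Then $e(F)<e(Y)\leq0$.
This forces $e(Y)=0$ and $\theta=\theta'=1/2$.
So $s=-\frac12K_Y$, and $Y$ has index at most two.
By \eqref{eq:y},
\[
c_1\big(R\pi_*\cO(h)\big)=\frac1{12}\pi_*(2h^4+h^2c_2)=-\frac{3(D+8)(D+24)}{4(D+36)}\,s .
\]
The last fraction must therefore be an integer.
But for $D=2,4,\dots,16$ its values are
\[
\tfrac{195}{38},\ \tfrac{63}{10},\ \tfrac{15}{2},\ \tfrac{96}{11},\ \tfrac{459}{46},\ \tfrac{45}{4},\ \tfrac{627}{50},\ \tfrac{180}{13}.
\]

Hence $b_3(Y)=b_3(Z)=0$, and the even part of $R$ is $\bC[u,v]/(u^4,v^4)$.
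Since $vV=uV$, there is a nonzero $\gamma\in V^{2,1}$ with $v\gamma=\eta u\gamma$ for a number $\eta\neq0$.
The class $\gamma\bar\gamma$ is nonzero on $F$ and is killed by $v-\eta u$.
So it is a nonzero multiple of $\sum_{k=0}^3\eta^ku^kv^{3-k}$.
Multiplying by $\gamma$ and using $\gamma^2=0$, we get $4\eta^3u^3\gamma=0$.
This contradicts the freeness of $R'$ over $A$.
\end{proof}

\begin{lemma}\label{lem:331}
If $(a,b,c)=(3,3,1)$, then $b_3(X)=0$.
\end{lemma}

\begin{proof}
Since $Y$ is a Fano fourfold, $u\colon A_3\to A_5$ is bijective and $A_7=0$.
So $R_5=uR_3\oplus vA_3$, and $u$ is injective on $R_3$.
For $\gamma\in R_3$ write
\[
v\gamma=u\,\psi(\gamma)+v\,\varphi(\gamma),\qquad\psi(\gamma)\in R_3,\quad\varphi(\gamma)\in A_3 .
\]
The map $\psi$ kills $A_3$ and preserves Hodge types.
It thus acts on $R_3/A_3=H^3(F)$ and on $H^{2,1}(F)$.
We have $u^3v\gamma\bar\gamma'=u^4\psi(\gamma)\bar\gamma'$.
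So $\psi$ is self-adjoint for the definite Hermitian form $\sqrt{-1}\int_F\gamma\bar\gamma'$ on $H^{2,1}(F)$.
In particular it is diagonalizable there, with real eigenvalues.

Let $\gamma\in H^{2,1}(Z)$.
Then
\[
0=v^2\gamma=u^2\psi^2(\gamma)+uv\,\varphi(\psi(\gamma))+v^2\varphi(\gamma).
\]
The ring $R$ has an $A$-basis consisting of $1,v,v^2,v^3$ and lifts of a basis of $H^3(F)$.
Comparing coefficients gives $\psi^2(\gamma)\in A_3$.
By diagonalizability $\psi(\gamma)\in A_3$, so $u^3v\gamma\bar\gamma=0$.
This means $\int_Zv\gamma\bar\gamma=0$, and $\gamma=0$ by the Hodge--Riemann relations.
Thus $B_3=0$, and by symmetry $A_3=0$.

Now the even part of $R$ is $A[t]/(g)$ with $t\mapsto v$ and $g$ monic of degree four.
Since $v^5=0$ and $v^4\neq0$, we have $t^5=(t+\varepsilon u)g(t)$ for a nonzero rational number $\varepsilon$.
So $g(t)=\sum_{k=0}^4(-\varepsilon u)^kt^{4-k}$.
If $R_3\neq0$, there is a nonzero $\gamma\in R_3$ with $v\gamma=\eta u\gamma$ for a real number $\eta$.
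Then
\[
0=g(v)\gamma=\Big(\sum_{k=0}^4(-\varepsilon)^k\eta^{4-k}\Big)u^4\gamma .
\]
The sum is positive and $u^4\gamma\neq0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:two}}

We have $a\leq3$, and a fiber of dimension at most two is a projective space.
If $\dim Z\leq3$, then $n\leq5$ by Lemmas~\ref{lem:bound} and \ref{lem:c0}.
So $n\leq7$ in any case.

If $b=1$, then $X$ is a complete flag manifold by \cite{OSWW17}.
Then $\alpha\beta\leq3$, which gives $\theta+\theta'>1$.
Assume that $b\geq2$.
By the same two lemmas, $(a,b,c)$ is one of
\begin{gather*}
(1,2,2),\ (1,2,3),\ (1,2,4),\ (1,3,3),\\
(2,2,1),\ (2,2,2),\ (2,2,3),\ (2,3,2),\ (3,3,1).
\end{gather*}

By Lemma~\ref{lem:chain}~(2), $A_k\cap B_k=0$ for $k>0$.
Hence
\[
b_3(Z)\leq b_3(F),\qquad b_4(Z)\leq1+b_4(F).
\]
We combine this with $P_YP_F=P_ZP_{F'}$.

If $a=1$ and $c=3$, then $Z$ has the Betti numbers of $\bP^4$.
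So $P_{F'}$ vanishes at $\sqrt{-1}$.
This excludes $(1,2,3)$, and gives $b_3(F')=0$ for $(1,3,3)$.

For $(2,3,2)$, evaluate at a primitive cube root of unity.
There $P_F=0$ and $P_{F'}=1+b_3(F')$.
So $P_Z$ vanishes there, which means $b_4(Z)=2$.
Then $P_Y=(1+t^4)P_{F'}$, so $b_5(Y)=0$.
The hard Lefschetz theorem gives $b_3(F')=b_3(Y)=0$.

Together with Lemma~\ref{lem:331}, this shows that $F$ and $F'$ are of Tate type in all remaining cases.
By Lemma~\ref{lem:chain}~(3), so are $X$, $Y$ and $Z$.
Remark~\ref{rem:LW} and Lemma~\ref{lem:w} now make \eqref{eq:sigma} explicit.
The last column below lists its solutions of the form \eqref{eq:theta}.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l|l}
(a,b,c)&\text{equation \eqref{eq:sigma}}&(\theta,\theta')\\ \hline
(1,2,2)&6\theta+8\theta'=9&(1/2,\,3/4)\\
(1,2,4)&15\theta+17\theta'=18&\text{none}\\
(1,3,3)&10\theta+15\theta'=16&(2/5,\,4/5)\\
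(2,2,1)&\theta+\theta'=3/2&(3/4,\,3/4)\\
(2,2,2)&\theta+\theta'=13/10\text{ or }11/8&\text{none}\\
(2,2,3)&\theta+\theta'=6/5\text{ or }14/11&(3/5,\,3/5)\\
(2,3,2)&8\theta+11\theta'=14&\text{none}\\
(3,3,1)&\theta+\theta'=8/5\text{ or }7/4&(4/5,\,4/5)
\end{array}
\]
To check the column, note that $\iota'\leq b+1$.
So $\theta'\leq(b+1)/(b+2)$, which leaves at most three values of $\theta$ in each equation.

For each solution we have $\theta+\theta'>1$, and every three-dimensional fiber has index four.
So all fibers are projective spaces, and Lemma~\ref{lem:index} applies.
Recall that a Fano $m$-fold whose rational curves all have anticanonical degree at least $m$ is $\bP^m$ or a quadric \cite{CMSB02,DH17}.

In the cases $(1,b,b)$ we have $\alpha=b$ and $\beta=1$.
So $Z\simeq\bP^{b+1}$, and the $\pi$-fibers map isomorphically to lines.
Their tangent directions define a morphism $X\to F(1,2;b+2)$ over $Z$.
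On each fiber $\bP^b$ it is given by sections of $K_\pi|_{F'}=\cO(1)$.
Hence it is an isomorphism.

In the other three cases $Y$ and $Z$ are both $\bP^3$, both $\bQ^5$, or both $\bP^4$.
Thus $X$ satisfies Condition $(*)$.
By Kanemitsu's classification \cite[Propositions~4.1 and 4.3]{Kan19}, $X$ is $F(1,3;4)$, $X_0$ or $F(1,4;5)$ respectively.
\qed

\section{The case $\rho_X\geq3$}\label{sec:three}

Let $X$ be a Fano manifold with Condition (S).
We return to the notation of Sect.~\ref{sec:cont}.
A linked pair $\{i,j\}$ is called \emph{small} if $\dim G_{ij}\leq7$.
Then $G_{ij}$ is one of the manifolds in Theorem~\ref{thm:two}.

\begin{lemma}\label{lem:link}
Let $\{i,j\}$ be small.
Then $K_{ij}\equiv xK_i+yK_j$ on $X$ with $x,y>1$, and $x=y=3$ if $G_{ij}\simeq X_0$.
If a third index $k$ is linked to $i$ or to $j$, then $j$ and $k$ are linked in $X_i$.
\end{lemma}

\begin{proof}
On $G_{ij}$ the formula is \eqref{eq:relcan}.
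So the difference of its two sides is the pull-back of a class $\delta$ on $X_{ij}$.
Multiply by the top Chern class of $T_{ij}$ and push forward to $X_{ij}$.
This Chern class is the top Chern class of $T_i$ times a class from $X_i$, and likewise for $j$.
By Lemma~\ref{lem:trace}~(2), each of $K_{ij}$, $K_i$ and $K_j$ contributes zero.
Hence $e(G_{ij})\delta=0$, and $\delta=0$.

The relative canonical class of $X_i\to X_{ij}$ pulls back to $(x-1)K_i+yK_j$, which is positive on $R_k$.
\end{proof}

\begin{proposition}\label{prop:small}
If $X$ is indecomposable and has a contraction onto a manifold $Z$ with $\rho_Z=1$ and $\dim Z\leq3$, then all linked pairs are small.
\end{proposition}

\begin{proof}
Let $R_j$ be the ray which is not contracted.
For a set $J$ containing $j$, let $Z_J$ be the image of $G_J$ under the contraction of $J\setminus\{j\}$.
It is finite over its image in $Z$, so $\dim Z_J\leq3$.

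We use the following consequence of Theorem~\ref{thm:two}.
Let $W$ be as in Notation~\ref{not:two}, with one base of dimension $d\leq3$, and let $d'$ be the relative dimension of the other contraction.
Then $d'<d$.
Moreover $W\simeq F(1,2;3)$ if $d=2$, and $W\simeq F(1,3;4)$ if $d'=2$.

Every linked pair is the last edge of a path which starts at $j$ and has no repeated vertex.
For a path $j,i$, Theorem~\ref{thm:two} shows that $\{i,j\}$ is small and $\dim Z_{ji}\geq2$.

Consider a path $j,i,k$.
Let $W$ be the image of $G_{jik}$ in $X_i$.
It is indecomposable by Lemma~\ref{lem:link}.
One of its bases is $Z_{jik}$, and its other contraction has fiber $Z_{ji}$.
Hence $\dim Z_{ji}=2$, $W\simeq F(1,3;4)$ and $G_{ji}\simeq F(1,2;3)$.
So $\dim G_{jik}=6$, and $\{i,k\}$ is small.

Finally, suppose that there is a path $j,i,k,l$.
By Lemma~\ref{lem:link} for the pair $\{i,k\}$, the indices $k$ and $l$ are linked in $X_i$.
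The pair $\{k,j\}$ is small in $X_i$, so $j$ and $l$ are linked in $X_{ik}$.
Thus the image of $G_{jikl}$ in $X_{ik}$ is indecomposable.
For it we have $d\leq3$ and $d'=\dim Z_{jik}=3$, which is impossible.
\end{proof}

\begin{lemma}\label{lem:noX0}
If $X$ is indecomposable, $\rho_X\geq3$ and all linked pairs are small, then no $G_{ij}$ is isomorphic to $X_0$.
\end{lemma}

\begin{proof}
We first record three properties of $X_0$, in Notation~\ref{not:two}.
Here $\alpha=\beta=2$, and the $p$-fibers map isomorphically to planes in $Y=\bQ^5$.
We have $-K_\pi=3v-2u$.
A minimal section over a line of $Y$ has $-K_\pi$-degree at most zero, hence $v$-degree zero.
So every line of $Y$ lifts to a line $\ell'$ in a $p$-fiber.
\begin{enumerate}[label=(\alph*)]
\item \emph{$T_\pi|_{\ell'}\simeq\cO(-1)^{\oplus2}$ for general $\ell'$.}
Indeed, $H^0(T_{X_0}|_{\ell'})\to H^0(\pi^*T_Y|_{\ell'})$ is surjective by generic smoothness, and $H^1(T_{X_0}|_{\ell'})=0$.
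So the bundle $T_\pi|_{\ell'}$, of degree $-2$, has no $H^1$.
\item \emph{The Lie bracket $T_\pi\otimes T_p\to\pi^*T_Y/T_p$ is generically surjective.}
Indeed, it is the derivative of the plane $T_p\subset T_yY$ along $\pi^{-1}(y)$.
These planes sweep out the nondegenerate quadric cone of lines through $y$.
So at a general point the image contains $\xi^\perp/T_p$ for general $\xi\in T_p$, and two such hyperplanes span.
\item \emph{$c_1(T_\pi)^2-4c_2(T_\pi)$ has degree $-4$ on $F'$.}
Indeed, $c(T_\pi|_{F'})=c(T_{F'})/c(T_Y|_{F'})=1-2u+2u^2$.
\end{enumerate}

Suppose that $G_{ij}\simeq X_0$.
We may assume that a third index $k$ is linked to $i$.
Let $\ell$ be a general line in an $f_k$-fiber.
By Lemma~\ref{lem:link}, the rank three bundle $T_{ij}/(T_i\oplus T_j)$ has the same degree on $\ell$ as $T_i\otimes T_j$.
By (b), the kernel of the bracket on $\ell$ is a line subbundle of $T_i\otimes T_j$ of nonnegative degree.
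Both $T_i|_\ell$ and $T_j|_\ell$ are subsheaves of trivial bundles.
So neither of them is $\cO(-1)^{\oplus2}$.

This rules out $F(1,2;4)$ and, by (a), also $X_0$ as possibilities for $G_{ik}$ and $G_{jk}$.
Hence $G_{ik}\simeq F(1,3;4)$, and $G_{jk}$ is $F(1,3;4)$ or a product.
On $F(1,3;4)$ the bracket is a perfect pairing of the two relative tangent bundles into a line bundle.
So $T_i$ and $T_k$ have the same class $c_1^2-4c_2$.
For $T_k$, the degree of this class on $G_j\simeq\bP^2$ is $-3$ if $G_{jk}\simeq F(1,3;4)$, and $0$ if $G_{jk}$ is a product.
This contradicts (c).
\end{proof}

The next proof follows the method of \cite{OSW16}: we pass to a flag bundle.
We use \cite[Theorem~A.1]{OSW16}, which says that a projective manifold of Picard number $\rho$ with $\rho$ linearly independent extremal rays, all contracted by smooth $\bP^1$-fibrations, is a complete flag manifold.

\begin{proposition}\label{prop:glue}
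If $X$ is indecomposable, $\rho_X\geq3$ and all linked pairs are small, then $X$ is rational homogeneous.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:two}, each $f_i$ is a smooth $\bP^{a_i}$-fibration for some $a_i$.
Let $\cB_i\to X$ be the bundle of complete flags in $T_i$.
Then $\cB_i\to X_i$ is a bundle of complete flag manifolds of $\bC^{a_i+1}$.

Let $i\neq j$.
If $G_{ij}\simeq F(1,m;m+1)$, the bracket identifies $T_j$ with a twist of $T_i^*$.
So $\cB_j\simeq\cB_i$ over $X$.
Otherwise, by Theorem~\ref{thm:two} and Lemma~\ref{lem:noX0}, the restriction of $T_j$ to each $f_i$-fiber is trivial, or a line bundle, or $\cO(-1)^{\oplus a_j}$.
Then $\mathcal{E}nd(T_j)$ is trivial on these fibers and descends to $X_i$.
So $\cB_j$ is the pull-back of a flag bundle on $X_i$.

Choose one representative of each isomorphism class of the $X$-schemes $\cB_i$, and let $\widehat X$ be their fiber product over $X$.
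It has $\rho_{\widehat X}-\rho_X$ independent smooth $\bP^1$-fibrations over $X$.
For each $i$, all factors other than the one isomorphic to $\cB_i$ come from $X_i$.
Hence $\widehat X$ is a base change of $\cB_i\to X_i$, and it has a smooth $\bP^1$-fibration whose fibers map to lines in the $f_i$-fibers.
Altogether we get $\rho_{\widehat X}$ smooth $\bP^1$-fibrations over projective manifolds, with independent classes.
So $\widehat X$ is a complete flag manifold, and its contraction $X$ is rational homogeneous.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:two} and Proposition~\ref{prop:glue}, it suffices to show that all linked pairs are small.
Suppose that $\{1,2\}$ is linked and $\dim G_{12}\geq8$.
By Corollary~\ref{cor:graph}, we can number the other rays so that every $G_{1\dots k}$ is indecomposable.
Proposition~\ref{prop:small}, applied to $G_{1\dots k}$, gives
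\[
\dim G_{1\dots k}-\dim G_{1\dots k-1}\geq4\qquad(3\leq k\leq\rho_X).
\]
Hence $n\geq8+4(\rho_X-2)=4\rho_X$, contrary to the assumption.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:n-6}]
Write $X$ as a product of indecomposable factors $M$.
They satisfy Condition (S) by Proposition~\ref{prop:cone}.
The numbers $\dim M-\rho_M$ are nonnegative, and their sum is at most five.
If $\rho_M\geq2$, then $\dim M\leq\rho_M+5<4\rho_M$, so Theorem~\ref{thm:main} applies to $M$.
If one factor is $X_0$, then every other factor has $\dim M=\rho_M$, and is therefore $\bP^1$.
\end{proof}

\end{document}
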